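# A Short Proof of the Approximation Theorem for Fractional Packing over Cones

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, self-contained proof of the theorem of Holzhauser and Krumke on problems of the form $\max\{c^Tx : Ax\le b,\ x\in C\}$. Here $A$ is non-negative, $c$ has arbitrary signs, and the cone $C$ is spanned by finitely many non-negative vectors. The theorem turns a strongly combinatorial, strongly polynomial separation oracle for these vectors into a strongly polynomial FPTAS. We obtain the same running time under the same hypotheses from one multiplicative-weights loop and one symbolic run of the oracle. The proof needs no exponential-sized reformulation, sign oracle, or perturbation argument, and it invokes no earlier result.

## 1 Introduction

A fractional packing problem asks for a non-negative vector $x$ of maximum profit $c^Tx$ subject to constraints $Ax\le b$ with non-negative coefficients. Network flows are the standard example, since a flow is a non-negative combination of paths or cycles that compete for edge capacities.

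Approximation schemes for such problems were given by Plotkin, Shmoys, and Tardos [7], Garg and Könemann [2], Fleischer [1], and Young [9], among others. Holzhauser, Krumke, and Thielen [4] combined the scheme of [2] with Megiddo's parametric search [5] to treat budget-constrained minimum cost flows. Holzhauser and Krumke [3] then extended this approach to

$$\max\{c^Tx : Ax\le b,\ x\in C\},\tag{1}$$

where $c$ has arbitrary signs and the generators of the cone $C$ are accessible only through an oracle. Suppose that $A$ has $m$ rows and $N$ non-zero entries. Their main theorem derives, from a strongly combinatorial and strongly polynomial separation oracle with running time $T$, a strongly polynomial FPTAS with running time

$$O\!\left(\varepsilon^{-2}\,m\log m\cdot(N+T)+T^2\right).$$

This is Theorem 14 of [3]. Its printed statement says "sign oracle", but the lemma from which it is derived concerns the weaker separation oracles. We cover both.

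In this paper, we give a simpler proof of this theorem. It rests on three choices:

- Our threshold estimates the *optimal value*, which is fixed. The threshold in [3] follows the most violated dual constraint, which changes during the algorithm. For us, a single fact about the threshold gives both the guarantee and the number of threshold updates.
- We consider profit per unit of load rather than its reciprocal. The denominator is then positive, so generators with non-positive profit need no special treatment.
- We never test whether a parameter *equals* the critical value. The critical value turns out to be an endpoint of the last search interval. This removes the most technical step of [3], the conversion of a separation oracle into a sign oracle.

The individual techniques are known. The step size and weight update come from [2], and lazily updated thresholds come from [1]. Closest to our loop is the work of Young [9]. He uses normalized weights, counts increments through the sum of the loads, and obtains a first estimate by summing the packing constraints. He then optimizes by binary search over feasibility problems, whereas we lower the target within one run. Parametric search on separation algorithms appears in [6, 8], and working with a two-valued test on a half-open interval is folklore in that area. The plan of running parametric search only once, as an initialization, is taken from [3]. Our contribution is to combine these ideas so that the remaining machinery of [3] is no longer needed.

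Sections 2 and 3 fix the setting. Section 4 solves (1) given an upper bound on the optimum, and Section 5 computes such a bound and completes the proof. Section 6 treats the other approximation theorems of [3]. Table 1 compares the two proofs.

| Task | Proof in [3] | This proof |
|---|---|---|
| Handling the cone | Exponential-sized program and its dual | Observation 2 |
| Approximation guarantee | Imported from [2] and [1] | Proved in Theorem 3 |
| Counting threshold updates | Growth of the dual variables (Theorem 7) | Immediate from Observation 2 |
| Profits of arbitrary sign | Case distinctions (Lemmas 6 and 10) | Not needed |
| Initial bound | Three-valued search (Lemma 11) | Two-valued search (Lemmas 4 and 5) |
| From separation to signs | Perturbation and root separation (Lemma 13) | Not needed |

*Table 1: The ingredients of the two proofs.*

## 2 Preliminaries

### 2.1 Approximation Algorithms

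For $\varepsilon\in(0,1)$, a feasible solution is *$(1-\varepsilon)$-approximate* if its value is at least $(1-\varepsilon)\,\mathrm{OPT}$, where $\mathrm{OPT}$ is the optimal value. Running times count arithmetic operations and comparisons on rational numbers. A *strongly polynomial FPTAS* finds such a solution in time polynomial in $1/\varepsilon$ and the number of input numbers. In addition, the numbers it computes have encoding length polynomial in $1/\varepsilon$ and the input length.

### 2.2 Strongly Combinatorial Algorithms

As in [3], an algorithm is *strongly combinatorial* if it processes its input only by additions, subtractions, multiplications with constants, and comparisons. Suppose that the input consists of affine functions of a parameter $z$. Once the outcomes of the comparisons are fixed, every intermediate value is again affine in $z$ and can be stored as a pair of coefficients. This observation underlies Megiddo's technique [5].

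## 3 Packing over Cones

We adopt the setting of [3]. The cone $C$ is generated by a finite, non-empty set $S$ of non-zero, non-negative vectors of dimension $n$. The matrix $A\in\mathbb Z_{\ge0}^{m\times n}$ has no zero row or column, so $N\ge\max\{m,n\}$. Moreover, $b\in\mathbb Z_{>0}^m$ and $c\in\mathbb Z^n$.

**Definition 1 (Separation Oracle).** On input $d\in\mathbb Q^n$, a *separation oracle* returns some $s\in S$ with $d^Ts<0$, called a *certificate*, or reports correctly that none exists. ◁

As in [3], the time bound $T$ of the oracle satisfies $T\in\Omega(n)$. As in the proof of Lemma 13 there, the generators and the constants of the oracle have encoding length polynomial in that of the instance. We use this convention only to bound the size of the computed numbers. Our algorithm does not need to know such a bound.

After dividing row $i$ by $b_i$, we may assume that $A$ is rational and $b=\mathbf 1$, the all-ones vector. We may also assume $m\ge2$, repeating a constraint if necessary. Each $s\in S$ satisfies $As\ge0$ and $As\ne0$. The feasible region is a polytope containing $0$, so $0\le\mathrm{OPT}<\infty$.

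For a vector $y>0$ of row weights, write $Y:=\sum_i y_i$. All our queries have the form

$$d(y,z):=\frac zY\,A^Ty-c .$$

**Observation 2.** If $z\ge0$ and $d(y,z)$ has no certificate, then $\mathrm{OPT}\le z$.

**Proof.** The inequality $d(y,z)^Tx\ge0$ holds on $S$ and hence on $C$. So every feasible $x$ satisfies $c^Tx\le\frac zY\,y^TAx\le z$. ∎

## 4 General Algorithm

Set $\eta:=1/\lceil3/\varepsilon\rceil$ and $K:=\lceil\log_2m\rceil/\eta^2$. The following algorithm maintains a target value $z$. It packs every certificate it receives and lowers the target when there is none.

> **Algorithm 1.** Start with $x:=0$, $y:=\mathbf 1$, and $z:=z_0$.
>
> While $\|Ax\|_\infty<K$, call the oracle on $d(y,z)$ and perform one of two steps:
>
> - *Decrease.* If there is no certificate, set $z:=(1-\eta)z$.
> - *Augment.* Otherwise, scale the certificate $s$ by a positive factor so that $\|As\|_\infty=1$. Set $x:=x+s$ and $y_i:=y_i\,(1+\eta(As)_i)$ for all $i$.
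>
> Return $x/\|Ax\|_\infty$.

**Theorem 3.** Given any separation oracle and a number $z_0\ge\mathrm{OPT}>0$, Algorithm 1 returns a $(1-\varepsilon)$-approximate solution of (1). It performs
$$O\!\left(\varepsilon^{-2}\,m\log m+\varepsilon^{-1}\log(z_0/\mathrm{OPT})\right)$$
iterations, each in $O(N+T)$ time.

**Proof.** By Observation 2, the target is decreased only when $z\ge\mathrm{OPT}$. Hence there are at most $1+\eta^{-1}\ln(z_0/\mathrm{OPT})$ decreases, and $z\ge(1-\eta)\,\mathrm{OPT}$ holds throughout. Each augmentation raises $\sum_i(Ax)_i$ by at least $1$, and this sum is less than $mK$ at the start of every iteration. So there are at most $mK$ augmentations. Apart from its oracle call, an iteration takes $O(N)$ time.

For the guarantee, we bound $Y$ from both sides. A certificate satisfies $0<y^TAs<Y\,c^Ts/z$, also after scaling. An augmentation therefore multiplies $Y$ by

$$1+\eta\,\frac{y^TAs}{Y}\ \le\ 1+\eta\,\frac{c^Ts}{z}\ \le\ \exp\!\left(\frac{\eta\,c^Ts}{(1-\eta)\,\mathrm{OPT}}\right).$$

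Since $0\le(As)_i\le1$ and $\ln(1+t)\ge t-t^2$ for $t\ge0$, the same augmentation multiplies $y_i$ by

$$1+\eta(As)_i\ \ge\ \exp\!\big((\eta-\eta^2)(As)_i\big).$$

At termination, let $L:=\|Ax\|_\infty\ge K$ and choose a row $i$ with $(Ax)_i=L$. Multiplying each of the two estimates over all augmentations gives

$$(\eta-\eta^2)L\ \le\ \ln y_i\ \le\ \ln Y\ \le\ \ln m+\frac{\eta\,c^Tx}{(1-\eta)\,\mathrm{OPT}} .$$

Because $\ln m\le\eta^2K\le\eta^2L$, it follows that

$$\frac{c^Tx}{L}\ \ge\ (1-2\eta)(1-\eta)\,\mathrm{OPT}\ \ge\ (1-\varepsilon)\,\mathrm{OPT}.$$

Finally, $x/L$ lies in $C$ and satisfies $A(x/L)\le\mathbf 1$. ∎

## 5 Determining an Upper Bound

To find $z_0$, we average the packing constraints. Let

$$a:=\frac1m A^T\mathbf 1\qquad\text{and}\qquad z^*:=\max_{s\in S}\frac{c^Ts}{a^Ts}.$$

All denominators are positive, so

$$d(\mathbf 1,z)=za-c\ \text{ has a certificate}\iff z<z^*.\tag{2}$$

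**Lemma 4.** If $z^*\le0$, then $x=0$ is optimal. Otherwise, $z^*/m\le\mathrm{OPT}\le z^*$.

**Proof.** If $z^*\le0$, then $c^Tx\le0$ on $S$ and hence on $C$. Otherwise, (2) and Observation 2 give $\mathrm{OPT}\le z^*$. Let $s$ attain the maximum. The entries of $As$ are non-negative and sum to $m\,a^Ts$, so $s/(m\,a^Ts)$ is feasible. Its value is $z^*/m$. ∎

By (2), the answer of the oracle changes at $z^*$. Thus $z^*$ cannot lie inside an open interval on which the oracle always takes the same branches. This suffices to compute it.

**Lemma 5.** Given $a$ and a strongly combinatorial separation oracle, $z^*$ can be computed in $O(T^2)$ time.

**Proof.** We simulate the oracle on $za-c$ with $z$ as a symbol. Starting from $\ell:=-\infty$ and $u:=+\infty$, we maintain two invariants:

1. $\ell<z^*\le u$.
2. For every rational $z$ in the *open* interval $(\ell,u)$, the run of the oracle on $za-c$ begins with the steps simulated so far.

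Arithmetic steps are carried out on the coefficients. A comparison asks for the sign of an affine function $g(z)$. If $g$ is non-constant and its root $t$ lies in $(\ell,u)$, we make an ordinary oracle call on $ta-c$. We set $\ell:=t$ if this call returns a certificate, and $u:=t$ otherwise. By (2), the first invariant is preserved. In every case, $g$ is now identically zero or has no root in $(\ell,u)$, so its sign is constant there. We follow the corresponding branch, which preserves the second invariant.

The interval is never empty, so by the second invariant the simulation ends within $T$ steps. Each step costs $O(n+T)=O(T)$ time.

At the end, the oracle takes the same branches for all rational $z\in(\ell,u)$. It therefore returns a certificate for all of them or for none. By (2), it returns one on the non-empty subinterval $(\ell,z^*)$, and hence on all of $(\ell,u)$. It returns none at $z^*$, so $z^*\notin(\ell,u)$. The first invariant now gives $z^*=u$. ∎

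The main theorem follows.

**Theorem 6 (Holzhauser and Krumke).** If $S$ has a strongly combinatorial, strongly polynomial separation oracle with running time $T$, then (1) has a strongly polynomial FPTAS with running time
$$O\!\left(\varepsilon^{-2}\,m\log m\cdot(N+T)+T^2\right).$$

**Proof.** Compute $a$ in $O(N)$ time and $z^*$ by Lemma 5. If $z^*\le0$, return $0$. Otherwise, run Algorithm 1 with $z_0:=z^*$. Lemma 4 gives $0<\mathrm{OPT}\le z_0\le m\,\mathrm{OPT}$, so Theorem 3 yields the guarantee and the running time.

It remains to check encoding lengths. The coefficients in Lemma 5 arise from $a$, $c$, and the constants of the oracle by at most $T$ additions, subtractions, and multiplications with constants. Over a common denominator, each such step adds only polynomially many bits. Every root $t$, including $z^*$, is up to sign a quotient of two coefficients. In Algorithm 1, the scaled generators have polynomial length. The vector $x$ is a sum of at most $mK$ of them, and each $y_i$ is a product of at most $mK$ factors $1+\eta(As)_i$. Finally, $z=(1-\eta)^jz^*$ with $j\le1+\eta^{-1}\ln m$. Hence all these numbers and all queries have polynomial length. The same holds for the numbers inside the oracle calls, because the oracle is strongly polynomial. ∎

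## 6 Applications

The other approximation theorems of [3] differ in the type of oracle or in how the initial bound is obtained. This section derives them from the results above, with one qualification in Section 6.3. It is not needed for Theorem 6.

### 6.1 Sign Oracles and Minimizing Oracles

A *sign oracle* returns an $s\in S$ for which $d^Ts$ has the sign of $\min_{s'\in S}d^Ts'$. Appending the test $d^Ts<0$ turns it into a separation oracle. In Lemma 5, this test is again affine in $z$: the entries of $s$ are affine and take only finitely many values for rational $z\in(\ell,u)$, so they are constant. Thus Theorem 6 also holds for sign oracles, which is Theorem 12 of [3].

A *minimizing oracle* returns a minimizer of $d^Ts$ over $S$. If $c^Ts$ is the same positive number for all $s\in S$, one call on $a$ yields $z^*$. Lemma 5 and the term $T^2$ are then unnecessary, and we obtain Theorem 5 of [3].

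### 6.2 A Given Initial Bound

In our normalization, Theorem 7 of [3] assumes a given number $z_0$ with $0<z^*\le z_0\le m^{m/\varepsilon}z^*$. By Lemma 4, $\log(z_0/\mathrm{OPT})\in O(\varepsilon^{-1}m\log m)$. Theorem 3 then gives the stated time $O(\varepsilon^{-2}m\log m\cdot(N+T))$ for every separation oracle.

### 6.3 Weakly Polynomial-Time Approach

Let $M$ bound $m$, $n$, and the absolute values of the original entries of $A$, $b$, and $c$. One call on $-c$ decides whether $z^*>0$, and we assume that it is. Since $1/(mM)\le a_j\le M$ for all $j$, we have $z^*\le M^3$.

Suppose that also $z^*\ge M^{-3}$. This holds if $c\ge\mathbf 1$, and it holds if the generators are integral with entries at most $M$. By (2), a binary search over powers of two finds $z_0\in[z^*,2z^*)$ with $O(1+\log\log M)$ calls. Every separation oracle thus gives a $(1-\varepsilon)$-approximate solution in time

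$$O\!\left((\varepsilon^{-2}\,m\log m+\log\log M)\cdot(N+T)\right).$$

Theorem 9 of [3] states this bound with no assumption on $z^*$. However, the underlying Lemma 8 uses the estimate $c^Ts\ge\sum_js_j$, which can fail when $c$ has non-positive entries. The next remark shows that some assumption is necessary if the oracle is used as a black box.

**Remark 7.** Let $A$ be the $2\times2$ identity matrix, $b=\mathbf 1$, and $c=(0,1)^T$. For $1\le k\le q$, let $S_k:=\{(1,3^{-j})^T:k\le j\le q\}$. The optimum for $S_k$ is $3^{-k}$, so no vector is a feasible $\frac12$-approximate solution for two different values of $k$. Let the oracle return the certificate with the largest $j$. For a fixed query, at most two different answers occur as $k$ varies. Hence a deterministic algorithm that sees only the answers needs at least $\log_2q$ calls for some $k$, although $M=2$ and $q$ is arbitrary. ◁

## 7 Conclusion

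The approximation theorem for packing over cones follows from two elementary facts. A separation query either bounds the optimum or supplies a profitable augmentation, and the answer of the oracle can change only where one of its comparisons does. The code of the oracle is used only in Lemma 5, and Remark 7 shows that black-box calls cannot replace this step if their number is to depend on $A$, $b$, $c$, and $\varepsilon$ alone. Since Theorem 3 tolerates a very rough initial bound, it would be interesting to know for which cones such a bound can be found faster than in $O(T^2)$ time.
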